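\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\partrank}{pr}
\DeclareMathOperator{\polyrank}{rk}
\DeclareMathOperator{\geomrank}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On low-degree equations for bounded partition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue for partition rank of the description of matrix rank by
minors. For every $d \ge 3$ and $r \ge 1$ there is a finite set of integer
polynomials of degree $O_d(r^d)$, to be evaluated on subtensors of side
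$O_d(r)$, which vanish whenever the partition rank is at most $r$, and whose
vanishing forces partition rank $O_d(r)$ over every perfect field. We also show
that the least degree of a single equation for partition rank at most $r$ over
$\CC$ lies between $r^{3/2}/6$ and $4^d r^2$. Finally, we obtain equations of
polynomial degree that determine the Schmidt rank of a polynomial up to a
constant factor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

The matrices of rank at most $r$ are cut out by the minors of size $r+1$. These
equations have small degree, each involves only a small submatrix, and the same
integer polynomials work over every field. Our aim is to find equations with
these three features for the partition rank.

Let $K$ be a field, let $d \ge 3$, and write $[d]:=\{1,\ldots,d\}$. The
{\em partition rank} $\partrank(T)$ of a tensor
$T \in K^{n_1} \otimes \cdots \otimes K^{n_d}$, defined by Naslund
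\cite{Naslund}, is the least number of terms needed to write $T$ as a sum of
products $A \otimes B$ with $A \in \bigotimes_{i \in I} K^{n_i}$ and
$B \in \bigotimes_{i \notin I} K^{n_i}$. Each term may use its own nonempty
proper subset $I$ of $[d]$. For $d=3$ every such product has a vector as one of
its factors; the product is then called a {\em slice}, and partition rank is
also called slice rank.

The tensors of partition rank at most $r$ need not form a Zariski-closed set
\cite{BD}, so in general equations can describe them only with some loss in the
rank. Two descriptions follow from earlier work. Draisma and Karam \cite{DK}
found an equation of degree $O_d(r^{2d})$ whose vanishing on subtensors forces
partition rank $O_d(r^{2d^2})$. Resultants, combined with the comparison between
partition rank and geometric rank \cite{CM}, lose only a constant factor, but
their degree is exponential in $r$. We show that polynomial degree and constant
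loss can be achieved together.

\begin{thm} \label{thm:Main}
For every $d \ge 3$ there is a constant $C_d$ with the following property. For
every $r \ge 1$ there are a positive integer $\ell \le C_d r$ and a finite set
$\cM$ of homogeneous polynomials of degree at most $C_d r^d$, with integer
coefficients, in the entries of an $\ell \times \cdots \times \ell$ tensor, such
that for every field $K$ and every
$T \in K^{n_1} \otimes \cdots \otimes K^{n_d}$ with $n_1,\ldots,n_d \ge \ell$:
\begin{enumerate}
\item if $\partrank(T) \le r$, then every element of $\cM$ vanishes on every
$\ell \times \cdots \times \ell$ subtensor of $T$;
\item if every element of $\cM$ vanishes on every
$\ell \times \cdots \times \ell$ subtensor of $T$, and $K$ is perfect, then
$\partrank(T) < \ell$.
\end{enumerate}
\end{thm}

Perfect fields include all finite fields and all fields of characteristic zero.
For an imperfect field, (2) bounds the partition rank over the algebraic
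closure. The assumption $n_i \ge \ell$ is harmless, because
$\partrank(T) \le \min_i n_i$.

To explain the proof, let us return to matrices, and suppose that the only
equation we know for rank at most $r$ is the $2r \times 2r$ determinant. It
vanishes to order $r$ on the matrices of rank at most $r$, and this order is
half of its degree. That ratio alone forces the existence of low-degree
equations. Indeed, if a form $F$ in $N$ variables vanishes along a cone to order
at least $\frac12 \deg F$, then the equations of the cone of degree at most $4N$
have no common zero outside $\{F=0\}$, however large $\deg F$ may be. For
tensors we construct determinants of exponential size that have the same ratio
of multiplicity to degree.

The construction is best stated for systems of forms. For an integer $b \ge 2$,
let $\kappa(b)$ be the least integer $\kappa \ge 2$ with
\begin{equation} \label{eq:kappa}
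6(\kappa+1) \le \exp\big(\kappa/(7b)\big).
\end{equation}
Thus $\kappa(b)=O(b \log b)$. We call a tuple of forms {\em $r$-small} if its
members lie in an ideal generated by at most $r$ forms of positive degree.

\begin{thm} \label{thm:Forms}
Let $b \ge 2$, $r \ge 1$ and $n:=\kappa(b) r$. Let $K$ be any field, and let
$g=(g_1,\ldots,g_n)$ be a tuple of forms of degree $b$ in $K[x_1,\ldots,x_n]$
whose only common zero over $\overline{K}$ is the origin. Then there is a
homogeneous integer polynomial of degree at most $4n^{b+1}$, in the coefficients
of $n$ forms of degree $b$ in $n$ variables, that vanishes on all complex
$r$-small tuples and does not vanish at $g$.
\end{thm}

Some gap between $r$ and $n$ is needed here. The $(n-1)$-small tuples are
exactly those with a nontrivial common zero, so each of their equations is a
multiple of the resultant, which has degree $nb^{n-1}$.

We next ask how small the degrees can be. Let $m_d(r)$ be the least degree of a
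nonzero polynomial, on some space $\CC^{n_1} \otimes \cdots \otimes \CC^{n_d}$,
that vanishes on all tensors of partition rank at most $r$. This quantity
controls the bounds in \cite{DK}, where it is shown that
$m_d(r) \le (2^{d+3}r)^{2d}$ and $m_3(r)=O(r^{3/2})$. It turns out that the
exponent does not grow with $d$.

\begin{thm} \label{thm:Least}
For all $d \ge 3$ and $r \ge 1$ we have
\[ r^{3/2}/6 \le m_d(r) \le 4^d r^2. \]
\end{thm}

In particular $m_3(r)=\Theta(r^{3/2})$. The lower bound also shows that, in
contrast with minors, the polynomials in Theorem~\ref{thm:Main} cannot have
degree linear in $r$. For complex tensors of order $3$ we can get closer to this
lower bound.

\begin{thm} \label{thm:Three}
Let $r \ge 1$ and let $T \in \CC^{n_1} \otimes \CC^{n_2} \otimes \CC^{n_3}$
satisfy $\partrank(T)>300r$. Then some polynomial of degree $100r^2$ vanishes on
all tensors of partition rank at most $r$ and does not vanish at $T$.
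\end{thm}

These results do not determine the best exponent in Theorem~\ref{thm:Main}.

\begin{que}
Does Theorem~\ref{thm:Main} hold with polynomials of degree $O_d(r^2)$?
\end{que}

Finally, the {\em Schmidt rank} or {\em strength} $\polyrank(P)$ of a form $P$ is
the least $r$ for which $P$ is a sum of $r$ products of two forms of positive
degree. For this rank the loss is polynomial in $d$.

\begin{thm} \label{thm:Poly}
Let $d \ge 3$, let $r,u \ge 1$, and put $n:=2\kappa(d-1)r$. There is a finite
set of integer polynomials of degree at most $4n^d$, in the coefficients of a
form $P$ of degree $d$ in $u$ variables, such that:
\begin{enumerate}
\item over any field, they all vanish at $P$ if $\polyrank(P) \le r$;
\item over an algebraically closed field whose characteristic does not divide
$d$, if they all vanish at $P$ then $\polyrank(P)<(d-1)n=O(r\, d^2 \log d)$.
\end{enumerate}
\end{thm}

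\subsection{Relations to the literature}

Draisma's Noetherianity theorem \cite{Draisma} implies that the Zariski closure
of the tensors of partition rank at most $r$ is cut out in a degree independent
of $n_1,\ldots,n_d$, but it gives no bound on that degree. Bik, Draisma and
Eggermont \cite{BDE} showed that a nontrivial closed condition preserved by
linear maps forces bounded rank. Equations of polynomial degree were obtained by
counting dimensions in \cite{DK}, and similar estimates were used in \cite{BDLZ}
to study ranks under limits and field extensions. The upper bound in
Theorem~\ref{thm:Least} refines the count in \cite{DK}. The bound
$m_3(r)=O(r^{3/2})$ in that paper comes from an argument suggested by Derksen.

The linear bounds for subtensors anticipated in \cite{DK} were recently proved
over perfect fields by Methawisal \cite{Met}. His theorem reduces the problem of
recognising high partition rank to tensors of side $O_d(r)$. It does not supply
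equations for those tensors, and that is the problem solved here. We use his
theorem to pass to subtensors and to perfect fields. We also use the comparisons
between ranks and codimensions due to Cohen and Moshkovitz \cite{CM} and to
Kazhdan, Lampert and Polishchuk \cite{KLP}, which go back to Schmidt.

The principle that high multiplicity yields equations of low degree is due to
Waldschmidt and Skoda for finite sets of points; see \cite{DDGHN} for a survey.
Its algebraic form is the uniform containment of symbolic powers in ordinary
powers. This was proved by Ein, Lazarsfeld and Smith \cite{ELS} in
characteristic zero, by Hochster and Huneke \cite{HH} in equal characteristic,
and by Ma and Schwede \cite{MS} in mixed characteristic. The last of these
results is what allows one set $\cM$ to serve for all fields. A lower bound for
the multiplicity of the resultant along tuples lying in a given ideal appears in
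work of Roy \cite[Section 5]{Roy}, and Proposition~\ref{prop:Mult} is in a
similar spirit. The proof of Theorem~\ref{thm:Three} combines Derksen's
$G$-stable rank \cite{Derksen} with the idea behind the spectrum estimation
method of Keyl and Werner \cite{KW}.

\subsection{Organisation of this paper}

Section~\ref{sec:Forms} contains the proof of Theorem~\ref{thm:Forms}, from
which Theorem~\ref{thm:Main} is derived in Section~\ref{sec:Main}.
Sections~\ref{sec:Least} and~\ref{sec:Three}, which do not depend on the earlier
ones, establish Theorems~\ref{thm:Least} and~\ref{thm:Three}.
Theorem~\ref{thm:Poly} is deduced in Section~\ref{sec:Poly}.

\section{Proof of Theorem~\ref{thm:Forms}} \label{sec:Forms}

Fix $b$ and $r$, and write $\kappa:=\kappa(b)$ and $n:=\kappa r$. A tuple of $n$
forms of degree $b$ in $n$ variables has
\[ N:=n\binom{n+b-1}{b} \le n^{b+1} \]
coefficients. We write $R_s$ for the space of forms of degree $s$ in
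$x_1,\ldots,x_n$ over the field under consideration, and we put
\[ t:=3bn, \qquad h:=\dim R_t, \qquad \mu:=\lceil nh/2 \rceil. \]

For a tuple $g$, let $M(g)$ be the matrix with $h$ rows whose columns are the
coefficient vectors of the forms
\[ g_1^{\alpha_1} \cdots g_n^{\alpha_n}\, x^\beta \in R_t,
\qquad |\alpha|=2n, \quad |\beta|=bn. \]
Its entries are homogeneous integer polynomials of degree $2n$ in the
coefficients of $g$. Each $h \times h$ minor of $M$ is therefore a homogeneous
integer polynomial of degree $2nh \le 4\mu$.

\begin{lm} \label{lm:Full}
Over any field $K$, if the origin is the only common zero of $g_1,\ldots,g_n$
over $\overline{K}$, then $M(g)$ has rank $h$.
\end{lm}

\begin{proof}
The $g_i$ form a regular sequence, so the quotient of $K[x_1,\ldots,x_n]$ by the
ideal they generate has Hilbert series $(1+z+\cdots+z^{b-1})^n$. Hence
$R_s=\sum_i g_i R_{s-b}$ for all $s>n(b-1)$. Applying this to
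$s=t,t-b,\ldots,t-(2n-1)b$, all of which exceed $bn$, we see that the columns of
$M(g)$ span $R_t$.
\end{proof}

By contrast, a high power of an ideal with few generators fills only part of
$R_t$.

\begin{lm} \label{lm:Half}
If $J \subseteq \CC[x_1,\ldots,x_n]$ is generated by at most $r$ forms of
positive degree, then $\dim (J^n)_t \le h/2$.
\end{lm}

\begin{proof}
The ideal $J^n$ is generated by at most
\[ \binom{n+r}{r} \le \left(\frac{3(n+r)}{r}\right)^r=(3(\kappa+1))^r \]
forms, each of degree at least $n$. Since $\dim R_s$ increases with $s$, it
follows that
\[ \dim (J^n)_t \le (3(\kappa+1))^r \dim R_{t-n}. \]
As $n \ge 2$ we have $t \le 6b(n-1)$, and so for $1 \le s \le t$,
\[ \frac{\dim R_{s-1}}{\dim R_s}=\frac{s}{s+n-1}
\le 1-\frac{n-1}{t+n-1} \le 1-\frac{1}{7b}. \]
Thus $\dim R_{t-n} \le h \exp(-\kappa r/(7b))$. By \eqref{eq:kappa} we obtain
$\dim (J^n)_t \le 2^{-r}h$.
\end{proof}

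\begin{prop} \label{prop:Mult}
Let $F$ be an $h \times h$ minor of $M$. Then all partial derivatives of $F$ of
order less than $\mu$ vanish at every complex $r$-small tuple.
\end{prop}

\begin{proof}
Let the members of $g$ lie in an ideal $J$ as in Lemma~\ref{lm:Half}, let $g'$
be an arbitrary complex tuple, and let $\varepsilon$ be a variable. Expand a
column $(g+\varepsilon g')^\alpha x^\beta$ of $M(g+\varepsilon g')$ in powers of
$\varepsilon$. The coefficient of $\varepsilon^j$ lies in $J^{2n-j}$. In
particular, for $j<n$ it lies in $(J^n)_t$.

Extend a basis of $(J^n)_t$ to a basis of $R_t$, and write the columns in this
basis. This multiplies each $h \times h$ minor by a nonzero constant. Every row
corresponding to one of the added basis vectors is now divisible by
$\varepsilon^n$, and by Lemma~\ref{lm:Half} there are at least $h/2$ such rows.
Hence $\varepsilon^\mu$ divides $F(g+\varepsilon g')$. Since $g'$ was arbitrary,
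the Taylor expansion of $F$ at $g$ has no terms of degree less than $\mu$.
\end{proof}

It remains to exchange multiplicity for degree. Recall that the $s$-th symbolic
power of a radical ideal $Q$ in a Noetherian ring $A$ is
\[ Q^{(s)}:=\bigcap_{\fp} \,(\fp^s A_{\fp} \cap A), \]
where $\fp$ ranges over the minimal primes of $Q$. Clearly
$Q^{(s)}Q^{(s')} \subseteq Q^{(s+s')}$. We need two known results.

The first is the Zariski--Nagata theorem \cite[Section 2.1]{DDGHN}: if $\fp$ is
a prime ideal in a polynomial ring over $\QQ$, and all partial derivatives of
$F$ of order less than $s$ lie in $\fp$, then $F \in \fp^{(s)}$. The second is
the following.

\begin{thm}[Ma--Schwede \cite{MS}] \label{thm:MS}
Let $A$ be an excellent regular ring and let $Q \subseteq A$ be a radical ideal
whose minimal primes have height at most $N$. Then $Q^{(Ns)} \subseteq Q^s$ for
all $s \ge 1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Forms}]
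Let $A$ be the polynomial ring over $\ZZ$ in the $N$ coefficients of a tuple. It
is excellent and regular. Let $Q \subseteq A$ be the ideal of polynomials that
vanish on all complex $r$-small tuples. This ideal is radical, and it is
homogeneous because these tuples form a cone.

The ring $A/Q$ has no $\ZZ$-torsion, so every minimal prime $\fp$ of $Q$
satisfies $\fp \cap \ZZ=0$. Consequently $A_\fp$ is a localisation of the
polynomial ring $A \otimes \QQ$ at a prime, and $\fp$ has height at most $N$.

Let $g$ be as in the theorem. By Lemma~\ref{lm:Full}, some $h \times h$ minor
$F \in A$ of $M$ satisfies $F(g) \ne 0$ in $K$. By Proposition~\ref{prop:Mult},
the partial derivatives of $F$ of order less than $\mu$ lie in $Q$. The
Zariski--Nagata theorem, applied at each minimal prime, gives $F \in Q^{(\mu)}$.
Hence, by Theorem~\ref{thm:MS},
\[ F^{2N} \in Q^{(2N\mu)} \subseteq Q^{2\mu}. \]
So $F^{2N}$ is a sum of products $f_1 \cdots f_{2\mu}$ of homogeneous elements
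of $Q$. Taking homogeneous components, we may assume that each product has
degree $2N \deg F \le 8N\mu$.

At least one of these products is nonzero at $g$. None of its $2\mu$ factors
vanishes at $g$, and one of them has degree at most $4N \le 4n^{b+1}$.
\end{proof}

\section{Systems of large codimension and proof of Theorem~\ref{thm:Main}}
\label{sec:Main}

We first remove the restriction on the numbers of forms and of variables.

\begin{cor} \label{cor:Codim}
Let $b \ge 2$, $r \ge 1$ and $n:=\kappa(b)r$. Let $g=(g_1,\ldots,g_q)$ be a
tuple of forms of degree $b$ in $u$ variables over an algebraically closed field
$K$, whose common zero set $Z \subseteq K^u$ has codimension at least $n$. Then
some homogeneous integer polynomial of degree at most $4n^{b+1}$, in the
coefficients of such tuples, vanishes on all complex $r$-small tuples and does
not vanish at $g$.
\end{cor}

\begin{proof}
We choose $n$ linear combinations of the $g_j$ in turn. Suppose that the first
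$i<n$ of them define a cone of pure codimension $i$. No component of this cone
is contained in $Z$, so a general linear combination vanishes identically on
none of its components, and cuts out a cone of pure codimension $i+1$. After $n$
steps we have a cone of codimension $n$, which a general $n$-dimensional
subspace of $K^u$ meets only at the origin. Hence there are matrices
$X_0 \in K^{u \times n}$ and $Y_0 \in K^{n \times q}$ for which the $n$ forms in
the tuple $Y_0\, g(X_0 x)$, in the variables $x=(x_1,\ldots,x_n)$, have no
nontrivial common zero.

Let $f$ be the polynomial that Theorem~\ref{thm:Forms} provides for this tuple.
For a tuple $G$ with indeterminate coefficients and matrices $X,Y$ with
indeterminate entries, expand $f(Y G(Xx))$ as a polynomial in the entries of $X$
and $Y$. Its coefficients are homogeneous integer polynomials of degree $\deg f$
in the coefficients of $G$. If $G$ is specialised to a complex $r$-small tuple,
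then $Y G(Xx)$ is $r$-small for all complex $X,Y$, so all of these polynomials
vanish. Since $f(Y_0\, g(X_0x)) \ne 0$, one of them is nonzero at $g$.
\end{proof}

View $T \in K^{n_1} \otimes \cdots \otimes K^{n_d}$ as a multilinear form, and
write
\[ T(x^{(1)},\ldots,x^{(d)})
=\sum_{j=1}^{n_d} T_j(x^{(1)},\ldots,x^{(d-1)})\, x^{(d)}_j. \]
The $T_j$ are forms of degree $d-1$ whose coefficients are entries of $T$ or
zero. The {\em geometric rank} $\geomrank(T)$ is the codimension of their common
zero set over $\overline{K}$. We use the following two theorems.

\begin{thm}[Cohen--Moshkovitz {\cite[Corollary 3]{CM}}] \label{thm:CM}
Every order-$d$ tensor $T$ over an algebraically closed field satisfies
$\partrank(T) \le (2^{d-1}-1)\geomrank(T)$.
\end{thm}

\begin{thm}[Methawisal {\cite[Theorem 1.2]{Met}}] \label{thm:Met}
For every $d \ge 3$ there is a constant $D_d \ge 1$ such that every order-$d$
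tensor over a perfect field with partition rank at least $\ell \ge 1$ has a
subtensor, with all sides at most $\ell$, whose partition rank over every
extension field exceeds $\ell/D_d$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Put $n:=\kappa(d-1)r$ and $\ell:=\lceil 2^{d-1}D_d\, n \rceil$. For each
$m \le 4n^d$, choose a $\ZZ$-basis of the group of homogeneous integer
polynomials of degree $m$ that vanish on all tensors in
$(\CC^\ell)^{\otimes d}$ of partition rank at most $r$. Let $\cM$ be the union
of these bases. The bounds on $\ell$ and on the degrees hold for a suitable
$C_d$.

For each choice of $r$ subsets $I$, the corresponding sums of $r$ products are
parametrised by a polynomial map defined over $\ZZ$. The composition of an
element of $\cM$ with this map vanishes over $\CC$, so it is the zero
polynomial. Hence $\cM$ vanishes on tensors of partition rank at most $r$ over
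every field. Passing to a subtensor does not increase partition rank, and (1)
follows.

For (2), let $K$ be perfect and suppose that $\partrank(T) \ge \ell$. By
Theorem~\ref{thm:Met}, $T$ has a subtensor $S$ with sides at most $\ell$ and
with partition rank greater than $2^{d-1}n$ over $\overline{K}$. We enlarge $S$
so that all its sides equal $\ell$. By Theorem~\ref{thm:CM} we have
$\geomrank(S) \ge n$. Corollary~\ref{cor:Codim}, applied to
$(S_1,\ldots,S_\ell)$ with $b=d-1$, now gives a homogeneous integer polynomial
$f$ of degree at most $4n^d$ in the entries of a tensor, such that $f(S) \ne 0$,
and such that $f(U)=0$ for every complex tensor $U$ for which
$(U_1,\ldots,U_\ell)$ is $r$-small.

Suppose that $U$ is a sum of at most $r$ products. In each product, take the
factor that does not involve $x^{(d)}$. These factors have positive degree, and
the ideal they generate contains every $U_j$. Thus $f$ vanishes on all complex
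tensors of partition rank at most $r$. It is therefore an integer linear
combination of elements of $\cM$, and one of these is nonzero at $S$.
\end{proof}

\section{The least degree of an equation and proof of Theorem~\ref{thm:Least}}
\label{sec:Least}

For the upper bound we count dimensions as in \cite{DK}, with two changes: we
record the degree separately for each subset $I$, and we let the side of the
tensor tend to infinity while the degree stays fixed.

\begin{proof}[Proof of the upper bound]
Put $m:=4^d r^2$, and let $I$ range over the $L:=2^{d-1}-1$ nonempty subsets of
$[d-1]$. Every tensor in $(\CC^n)^{\otimes d}$ of partition rank at most $r$
lies in the image of the map
\[ \phi:(A_{I,i},B_{I,i})_{I,i} \mapsto
\sum_I \sum_{i=1}^r A_{I,i} \otimes B_{I,i}, \]
where $A_{I,i}$ and $B_{I,i}$ involve the factors in $I$ and in
$[d] \setminus I$ respectively.

Let $f$ be homogeneous of degree $m$. For each $I$, a monomial of
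$f \circ \phi$ has the same degree $m_I$ in the $rn^{|I|}$ entries of the
$A_{I,i}$ as in the $rn^{d-|I|}$ entries of the $B_{I,i}$, and $\sum_I m_I=m$.
As $n \to \infty$, the number of monomials of this kind is
\[ (1+o(1))\, r^{2m} n^{dm} \sum_{(m_I)} \prod_I \frac{1}{(m_I!)^2}
\le (1+o(1))\, r^{2m} n^{dm} \left(\frac{L^m}{m!}\right)^2, \]
by the multinomial theorem. The space of all $f$ has dimension at least
$n^{dm}/m!$. Since $m!>(m/3)^m \ge (Lr)^{2m}$, the linear map
$f \mapsto f \circ \phi$ has a nonzero kernel when $n$ is large.
\end{proof}

The lower bound rests on the next statement.

\begin{prop} \label{prop:Lower}
Let $k \ge 1$ and $r \ge 0$ be integers, and let $V_1,V_2,V_3$ be
finite-dimensional complex vector spaces. If a nonzero homogeneous polynomial
$f$ of degree $m$ on $V_1 \otimes V_2 \otimes V_3$ vanishes on all tensors of
slice rank at most $r$, then $r<m/k+k^2$.
\end{prop}

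\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By the degree of $f$
along a tensor $S$ we mean the degree in $z$ of $f(T+zS)$, where $T$ has
indeterminate entries.

Suppose first that $f$ has degree $j \ge k$ along some slice $S$. The
coefficient of $z^j$ in $f(T+zS)$ is a nonzero homogeneous polynomial of degree
$m-j$, and it vanishes on tensors of slice rank at most $r-1$. By induction
$r-1<(m-k)/k+k^2$, as required.

Otherwise, let $H$ be the space of homogeneous polynomials of degree $m$ that
vanish on tensors of slice rank at most $r$ and have degree less than $k$ along
every slice. Then $H$ is a nonzero representation of
$\GL(V_1) \times \GL(V_2) \times \GL(V_3)$. Choose an irreducible
subrepresentation
\[ S_\lambda V_1^* \otimes S_\nu V_2^* \otimes S_\tau V_3^* \subseteq H. \]
After choosing bases, it contains a nonzero weight vector $f_0$ which, for every
$i$, is homogeneous of degree $\lambda_i$, $\nu_i$ and $\tau_i$ in the entries
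whose first, second and third index, respectively, equals $i$. The degree of
$f_0$ along a general slice in $e_1 \otimes V_2 \otimes V_3$ is $\lambda_1$.
Hence $\lambda_1<k$, and similarly $\nu_1<k$.

By Schur--Weyl duality, the Kronecker coefficient of $(\lambda,\nu,\tau)$ is
positive. It does not change when $\lambda$ and $\nu$ are replaced by their
transposes $\lambda'$ and $\nu'$, which have fewer than $k$ rows. So the nonzero
representation $S_{\lambda'}\CC^k \otimes S_{\nu'}\CC^k$ occurs in
$S_\tau(\CC^k \otimes \CC^k)$, and $\tau$ has at most $k^2$ rows. This means
that $f_0$ involves only entries whose third index is at most $k^2$. It is thus
nonzero on some tensor supported on those entries. Such a tensor has slice rank
at most $k^2$, and therefore $r<k^2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We may assume that $r \ge 2$. The homogeneous components of an equation are
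again equations, so it suffices to consider a nonzero homogeneous equation $f$,
say of degree $m$. Merge the last $d-2$ tensor factors into one. A slice in the
resulting space of order-$3$ tensors has partition rank at most $1$ as an
order-$d$ tensor, so Proposition~\ref{prop:Lower} applies to $f$. With
$k:=\lfloor \sqrt{r/2} \rfloor \ge \frac12\sqrt{r/2}$ it gives
\[ m>k(r-k^2) \ge kr/2 \ge r^{3/2}/6. \qedhere \]
\end{proof}

\section{Order-$3$ tensors and Schur--Weyl duality} \label{sec:Three}

Give $V_i:=\CC^{n_i}$ its standard inner product. For
$T \in V_1 \otimes V_2 \otimes V_3$, let $T_{(i)}$ be the flattening of $T$
whose rows are indexed by the $i$-th factor. Derksen \cite{Derksen} proved that
the $G$-stable rank of a nonzero tensor $T$ equals
\begin{equation} \label{eq:Stable}
\sup_{\gamma} \ \min_{i} \
\frac{\|\gamma T\|^2}{\|(\gamma T)_{(i)}\|_{\mathrm{op}}^2},
\end{equation}
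where $\gamma$ ranges over $\GL(V_1) \times \GL(V_2) \times \GL(V_3)$, and that
it is at least one third of the slice rank of $T$.

\begin{proof}[Proof of Theorem~\ref{thm:Three}]
Put $k:=100r$ and $m:=kr$. Let $\Pi_i$ be the orthogonal projection of
$V_i^{\otimes m}$ onto the sum of those isotypic components for the symmetric
group $S_m$ whose partitions $\lambda$ satisfy $\lambda_1 \ge k$. For a
$k$-element subset $J \subseteq [m]$, let $E_{i,J}$ be the operator on
$V_i^{\otimes m}$ that averages over all permutations of $J$. We regard these as
operators on $(V_1 \otimes V_2 \otimes V_3)^{\otimes m}$. Operators with
different values of $i$ commute.

Write $f^\lambda$ and $f^{\lambda/(k)}$ for the numbers of standard tableaux of
the indicated shapes. By Pieri's rule, the invariants of $S_k$ in the
irreducible representation of $S_m$ indexed by $\lambda$ have dimension
$f^{\lambda/(k)}$ if $\lambda_1 \ge k$, and are zero otherwise. In particular,
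the image of $E_{i,J}$ lies in that of $\Pi_i$. Moreover $\sum_J E_{i,J}$ is
given by a central element of the group algebra, so when $\lambda_1 \ge k$ it
acts on this representation by the scalar
$\binom{m}{k} f^{\lambda/(k)}/f^\lambda$. This scalar is at least $1$, because a
standard tableau is determined by the set of the first $k$ entries in its first
row together with the relative order of its other entries. Hence
\begin{equation} \label{eq:Union}
\Pi_i \le \sum_J E_{i,J}
\end{equation}
as self-adjoint operators.

Consider the map
\[ \Psi(S):=(1-\Pi_1)(1-\Pi_2)(1-\Pi_3)\, S^{\otimes m}. \]
Its coordinates are homogeneous polynomials of degree $m=100r^2$. If $S$ is a
sum of at most $r$ slices, then in each term of the expansion of
$S^{\otimes m}$ some slice occurs at least $k$ times. That term is fixed by some
$E_{i,J}$ and is therefore killed by $1-\Pi_i$. Thus $\Psi(S)=0$.

It remains to show that $\Psi(T) \ne 0$. Since $\partrank(T)>3k$, the quantity
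\eqref{eq:Stable} exceeds $k$. As $\Psi$ is equivariant, we may assume that
$\|T\|=1$ and that the eigenvalues of each $\rho_i:=T_{(i)}T_{(i)}^*$ are at
most $1/k$. Then $\Tr(\rho_i^{\,j}) \le k^{1-j}$ for all $j \ge 1$. Writing
$c(\sigma)$ for the number of cycles of $\sigma$, we get
\begin{align*}
\langle T^{\otimes m},E_{i,J}T^{\otimes m} \rangle
&=\frac{1}{k!}\sum_{\sigma \in S_k} \ \prod_{C \text{ cycle of } \sigma}
\Tr\big(\rho_i^{|C|}\big)\\
&\le \frac{1}{k!}\sum_{\sigma \in S_k} k^{c(\sigma)-k}
=\frac{1}{k!}\prod_{j=0}^{k-1}\left(1+\frac{j}{k}\right) \le \frac{2^k}{k!}.
\end{align*}
By \eqref{eq:Union} and the inequality $k! \ge (k/3)^k$,
\[ \|\Pi_i T^{\otimes m}\|^2 \le \binom{m}{k}\frac{2^k}{k!}
\le \left(\frac{18m}{k^2}\right)^k=\left(\frac{18}{100}\right)^k<\frac13. \]
The $\Pi_i$ are commuting orthogonal projections, so
\[ \|\Psi(T)\|^2 \ge 1-\sum_{i=1}^3 \|\Pi_i T^{\otimes m}\|^2>0. \qedhere \]
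\end{proof}

\section{Deduction of the result for the rank of polynomials} \label{sec:Poly}

Instead of passing through symmetric tensors, we apply
Corollary~\ref{cor:Codim} directly to the partial derivatives. We use the
following theorem of Kazhdan, Lampert and Polishchuk
\cite[Theorem 1.4(i)]{KLP}. Let $K$ be algebraically closed, of characteristic
not dividing $d$, and let $P$ be a form of degree $d$ over $K$ in $u$ variables.
If $c(P)$ denotes the codimension in $K^u$ of the singular locus of $\{P=0\}$,
then
\begin{equation} \label{eq:KLP}
\polyrank(P) \le (d-1)\,c(P).
\end{equation}
By Euler's identity, this singular locus is the common zero set of the partial
derivatives of $P$.

\begin{proof}[Proof of Theorem~\ref{thm:Poly}]
In each degree up to $4n^d$, choose a $\ZZ$-basis of the group of homogeneous
integer polynomials that vanish on all complex forms of Schmidt rank at most
$r$. Sums of $r$ products are parametrised by maps defined over $\ZZ$, so (1)
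follows as in the proof of Theorem~\ref{thm:Main}.

Now let $K$ be as in (2), and suppose that $\polyrank(P) \ge (d-1)n$. By
\eqref{eq:KLP}, the common zero set of the partial derivatives of $P$ has
codimension at least $n=\kappa(d-1) \cdot 2r$. Apply Corollary~\ref{cor:Codim}
to these derivatives, with $b=d-1$ and with $2r$ in place of $r$.
Differentiation is a linear map defined over $\ZZ$, so we obtain a homogeneous
integer polynomial $f$ of degree at most $4n^d$ in the coefficients of a form,
such that $f(P) \ne 0$, and such that $f$ vanishes on every complex form whose
tuple of partial derivatives is $2r$-small.

The partial derivatives of $A_1B_1+\cdots+A_rB_r$ lie in the ideal generated by
the $2r$ forms $A_i,B_i$. So $f$ vanishes on all complex forms of Schmidt rank
at most $r$. It is therefore an integer linear combination of the chosen
polynomials, and one of them is nonzero at $P$.
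\end{proof}

\end{document}
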